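\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathpazo,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{\upsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bfU}{\mathbf{U}_\upsilon}
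\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\oR}{\overline{\mathsf{R}}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\coind}{\mathsf{coind}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

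\title[Fock spaces for arbitrary quivers]{Fock space representations for arbitrary quivers and continuum quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theory of Fock spaces from affine type $A$ to all quivers. To a covering with ordered deck group, such as the universal covering, we attach a Fock space with a bar involution and a canonical basis. The coefficients of this basis are positive, and they are the graded decomposition numbers of a standardly stratified algebra whose strata are cyclotomic KLR algebras of the covering. In particular, we determine the simple modules of the steadied quotients of Webster's weighted KLR algebras for every framed quiver without loops and every weighting. We then construct Fock spaces of all levels for arbitrary continuum quantum groups, answering a question of Appel, Sala and Schiffmann.
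\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article takes up a problem left open by Sala and Schiffmann \cite{SS}, who constructed a Fock space representation of the circle quantum group on the span of real pyramids. The problem, restated in \cite{ASS,AS}, is to do the same for the quantum group of an arbitrary continuum quiver. It has content even for ordinary quivers, because the theory of Fock spaces has been tied to affine Dynkin diagrams. We construct Fock spaces for all quivers, ordinary or continuum, and for ordinary quivers we prove the main theorems known in affine type $A$.

We first recall those theorems. The span of all partitions is the basic representation of $\bfU(\mathfrak{sl}(\infty))$. Folding the line onto a cycle makes it a module over $\bfU(\widehat{\mathfrak{sl}}(n))$ \cite{H,MM}. This module has a bar involution and a canonical basis, which contains the canonical basis of the submodule generated by the vacuum \cite{LLT,LT}. The expansion of this basis in partitions has coefficients in $\N[\up]$, and these give the decomposition numbers of Hecke and Schur algebras \cite{A,VV99}. The same is true in higher level \cite{JMMO,U,SW,W3}. The proofs use wedge products, affine Hecke algebras or tableaux, none of which is available for a general quiver.

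\subsection{Main results}

Let $Q$ be a graph with vertex set $I$. Let $\tQ\to Q$ be a covering without loops, with vertex set $I\times\Gamma$, whose deck group $\Gamma$ has a total order invariant under left and right multiplication. The universal covering is an example, since free groups admit such orders. Let $\calF$ be an irreducible integrable highest weight module over $\bfU(\tQ)$, and let $B$ be its Lusztig--Kashiwara canonical basis. The elements of $B$ will play the role of partitions.

\begin{theorem*}[cf.\ Theorems~\ref{thm:action}, \ref{thm:presentation} and \ref{thm:canonical}]
The operators
\[
E_i=\sum_{g\in\Gamma}\Big(\prod_{t<g}K_{(i,t)}^{-1}\Big)E_{(i,g)}\ ,\qquad
F_i=\sum_{g\in\Gamma}F_{(i,g)}\prod_{t>g}K_{(i,t)}\ ,\qquad
K_i=\prod_{g\in\Gamma}K_{(i,g)}
\]
define an integrable action of $\bfU(Q)$ on $\calF$. There is a natural bar involution on $\calF$ compatible with this action, and a unique bar-invariant basis of the form
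\[
G(c)=c+\sum_{b\neq c}d_{bc}(\up)\,b\ ,\qquad c\in B\ ,\quad d_{bc}(\up)\in\up\Z[\up]\ .
\]
The polynomials $d_{bc}(\up)$ have nonnegative coefficients, and so do the matrix entries of each $F_i$ in this basis. If $Q$ has no loops, the basis contains the canonical basis of the irreducible submodule generated by the vacuum.
\end{theorem*}

Thus the canonical basis of any integrable highest weight module of symmetric type expands positively in the canonical basis of a module attached to a tree. The action itself is easy to verify. The difficulty is that $\calF$ is usually not generated by the vacuum, so the action does not determine an involution. We obtain the involution from a presentation of $\calF$ by generators and relations.

\begin{theorem*}[cf.\ Theorem~\ref{thm:categorification}]
For each $\nu\in\N[I]$, the corresponding weight space of $\calF$ is the Grothendieck group of a finite-dimensional graded algebra $\sT_\nu$. This algebra is standardly stratified, and its strata are cyclotomic KLR algebras of $\tQ$. The standard modules correspond to $B$, the indecomposable projective modules correspond to the $G(c)$, and the $d_{bc}(\up)$ are the graded decomposition numbers.
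\end{theorem*}

When $\Gamma=\R$, the algebra $\sT_\nu$ is a steadied quotient of one of Webster's weighted KLR algebras \cite{W2}.

A continuum quiver $X$ is approximated by the graphs $Q_S$ attached to its finite subdivisions $S$. A covering $\tX\to X$ with ordered deck group and a dominant weight of $\tX$ give a Fock space $\calF_S$ for each $S$.

\begin{theorem*}[cf.\ Theorem~\ref{thm:continuum} and Proposition~\ref{prop:circle}]
The spaces $\calF_S$ form a direct system of injective maps, and the continuum quantum group $\bfU(X)$ acts integrably on the limit $\calF_X$. The space $\calF_X$ is filtered by the weight spaces of the irreducible highest weight module of $\bfU(\tX)$. For the circle in level one, $\calF_X$ is the Fock space of \cite{SS}.
\end{theorem*}

\subsection{Higher level Fock spaces and tensor products}

The highest weight above is arbitrary and the covering may be disconnected. So the last theorem includes Fock spaces of all levels, and tensor products of Fock spaces with different highest weights, which were also left open in \cite{SS}. In this generality the folding formulas of \cite{SS} produce infinite sums (Remark~\ref{rem:diverge}). Our transition maps are therefore not the obvious inclusions. They have correction terms, which come from the presentation of $\calF$ and which vanish for the circle in level one.

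\subsection{Relation with earlier work}

For cyclic quivers the first two theorems are contained in the works cited above and in \cite{AJL}. For trivial coverings, and hence for trees, they are the known theorems on tensor products, see \cite{Lu,W1}. To our knowledge they are new for nontrivial coverings of other connected graphs. The third theorem is new already for trees.

Our sheaves and algebras are due to Webster \cite{W2} when $\Gamma=\R$. He proved that the steadied quotients carry categorical actions, and identified the resulting modules for tensor products and in affine type $A$. Cellular structures on such algebras in finite and some affine types are given in \cite{W3,MT1,MT2}, and our Lemma~\ref{lem:lower} follows their idea of pulling strands to one side. Closely related algebras govern category $\mathcal O$ for quiver Coulomb branches \cite{KWWY}. The restriction functor of Section~\ref{s:canonical} is the folding of Varagnolo and Vasserot \cite{VV99}, and abelian coverings are familiar as torus fixed loci, see for instance \cite{COZZ}. Lemma~\ref{lem:KK} is a form of an exact sequence of Kang and Kashiwara \cite{KK}.

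We treat only symmetric Cartan data. In the continuum case each $\calF_S$ has a canonical basis, but we do not claim that the transition maps preserve these bases.

\subsection{Outline}

Section~\ref{s:words} introduces ordered coverings and words, and Section~\ref{s:recollections} collects facts about quantum groups. Section~\ref{s:fock} constructs the Fock space of a graph and its bar involution. The canonical basis is obtained in Section~\ref{s:canonical} and categorified in Section~\ref{s:categorification}. Section~\ref{s:continuum}, which does not depend on these two sections, treats continuum quivers.

\subsection*{Notation and convention}

Quantum groups are defined over $\Q(\up)$. We put $[n]=(\up^n-\up^{-n})/(\up-\up^{-1})$ for $n\in\Z$. We shall twice use the telescoping identity
\begin{equation}\label{eq:telescope}
\sum_t \up^{\sum_{s>t}\alpha(s)-\sum_{s<t}\alpha(s)}\,[\alpha(t)]=\Big[\sum_t\alpha(t)\Big]\ ,
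\end{equation}
valid for any finitely supported function $\alpha$ from a totally ordered set to $\Z$.

\section{Coverings and words}\label{s:words}

This section sets up the combinatorics that replaces partitions and pyramids.

\subsection{Ordered coverings}

Let $Q$ be a locally finite graph with vertex set $I$. Loops and multiple edges are allowed. Each edge is taken with its two orientations $h\colon i\to j$ and $\bar h\colon j\to i$. The Cartan matrix is $a_{ij}=2\delta_{ij}-\#\{h\colon i\to j\}$.

\begin{definition}
Let $\Gamma\neq 1$ be a group with a total order invariant under left and right multiplication. A \emph{labelling} assigns $\gamma_h\in\Gamma$ to each oriented edge, so that $\gamma_{\bar h}=\gamma_h^{-1}$, and $\gamma_h\neq 1$ if $h$ is a loop. The associated \emph{ordered covering} $\tQ$ has vertex set $\tI=I\times\Gamma$, and an edge $(i,g)\to(j,g\gamma_h)$ for each $h\colon i\to j$ and $g\in\Gamma$.
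\end{definition}

The graph $\tQ$ has no loops, and $\Gamma$ acts on it by left translation.

\begin{example}
If $Q$ is connected and is not a tree, its fundamental group is free. With the Magnus order it yields the universal covering. If $Q$ has no loops, $\Gamma=\Z$ and all labels are trivial, then $\tQ$ is a disjoint union of copies of $Q$. A weighting in the sense of \cite{W2} is a labelling with $\Gamma=\R$.
\end{example}

We fix a dominant weight $\tL\in\N[\tI]$ of finite support, and put $\Lambda_i=\sum_g\tL_{(i,g)}$. Let $Q^\sharp$ be obtained from $Q$ by adding a vertex $\infty$ and, for each $(i,g)\in\tI$, adding $\tL_{(i,g)}$ edges $\infty\to i$ with label $g$. Let $\tQ^\sharp$ be obtained from $\tQ$ by adding a single vertex $\infty=(\infty,1)$, joined to each $z\in\tI$ by $\tL_z$ edges. Its Cartan matrix is denoted by $(\ta_{yz})$.

A \emph{step} is either an oriented edge $h$ of $Q^\sharp$, with multiplicity $\epsilon_h=1$, or a formal arrow $h=\bar h\colon i\to i$, one for each $i\in I$, with label $1$ and multiplicity $\epsilon_h=-2$. For $i\in I$ or $j\in I$ we then have
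\begin{equation}\label{eq:cartan}
-\ta_{(i,g),(j,g')}=\sum_{h\colon i\to j,\ g\gamma_h=g'}\epsilon_h\ .
\end{equation}

\subsection{Words}

A \emph{word} is a sequence $w=(z_1,\dots,z_n)$ of vertices $z_k=(i_k,g_k)$ of $\tQ^\sharp$, exactly one of which is $\infty$. It is \emph{rooted} if $z_1=\infty$. Its \emph{weight} $\wt w\in\N[\tI]$ is the sum of the letters other than $\infty$. We write $w\setminus k$ for the word with the $k$-th letter deleted.

\begin{definition}
A \emph{link} of $w$ is a triple $(k,h,l)$, where $k\neq l$ and $h\colon i_k\to i_l$ is a step. It is \emph{ascending} if $g_k\gamma_h<g_l$, or if $g_k\gamma_h=g_l$ and $k<l$.

Two words are \emph{equivalent} if some bijection between their letters preserves the vertices $i_k$ and the set of ascending links. A word is \emph{unstable} if it has a nonempty set $A$ of letters, not containing $\infty$, such that every link from $A$ to its complement is ascending.
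\end{definition}

Exactly one of the links $(k,h,l)$ and $(l,\bar h,k)$ is ascending. Instability depends only on the equivalence class.

For $\mu,\mu'\in\N[\tI]$, write $\mu'\leq\mu$ if $\mu'$ is obtained by replacing each summand $(i,g)$ of $\mu$ by some $(i,g')$ with $g'\leq g$. This is a partial order, and $\mu'<\mu$ as soon as one of the inequalities is strict. We call $\mu$ \emph{connected} if its support, together with $\infty$, spans a connected subgraph of $\tQ^\sharp$. Only finitely many connected weights lie over a given $\nu\in\N[I]$.

\begin{lemma}\label{lem:lower}
A word $w$ which is not unstable is equivalent to a word of connected weight $\mu\leq\wt w$. If $w$ is not rooted, we may take $\mu<\wt w$.
\end{lemma}

\begin{proof}
Suppose that $w$ is a concatenation $w_1w_2$, where $w_1$ is nonempty and does not contain $\infty$. To each link $(k,h,l)$ from $w_1$ to $w_2$ attach the element $t_{khl}=g_l(g_k\gamma_h)^{-1}$. The link is ascending if and only if $t_{khl}\geq 1$. Since $w$ is not unstable, some of these elements are smaller than $1$. Let $t$ be the largest of those, and let $w'$ be the concatenation of $w_2$ and the translate $tw_1$, in this order.

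In $w'$ the link $(k,h,l)$ is ascending if and only if $t<t_{khl}$, that is, if and only if $t_{khl}\geq 1$. Links inside $w_1$ or $w_2$ are unaffected. So $w'$ is equivalent to $w$ and has smaller weight. Moreover, some letter of $tw_1$ is equal or adjacent to a letter of $w_2$.

If $w$ is not rooted, we first apply this move with $w_1=(z_1)$. Then, as long as the weight is not connected, we choose a component of the support not containing $\infty$ and bring its letters to the front, which gives an equivalent word. Applying the move to these letters decreases the number of components.
\end{proof}

\section{Recollections on quantum groups}\label{s:recollections}

The algebra $\bfU(Q)$ is generated by $E_i,F_i$ and commuting invertible elements $K_i$, for $i\in I$, with
\[
K_iE_jK_i^{-1}=\up^{a_{ij}}E_j\ ,\qquad K_iF_jK_i^{-1}=\up^{-a_{ij}}F_j\ ,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{\up-\up^{-1}}\ .
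\]
We also impose $[E_i,E_j]=[F_i,F_j]=0$ if $a_{ij}=0$, and the quantum Serre relations of degree $1-a_{ij}$ in $E_i$, resp.\ $F_i$, if $j\neq i$ and $i$ has no loop. A module is \emph{integrable} if the $K_i$ act diagonally by powers of $\up$, and $E_i,F_i$ are locally nilpotent whenever $i$ has no loop.

The following observation is standard, cf.\ \cite[Appendix~B]{KMPY}.

\begin{lemma}\label{lem:serre}
Operators which satisfy the integrability conditions and all other defining relations also satisfy the Serre relations.
\end{lemma}

\begin{proof}
Let $Y$ be the Serre expression in $F_i,F_j$. The other relations imply that $Y$ commutes with $E_i$ and lowers the $i$-th weight by $2-a_{ij}>0$. Let $u$ be a lowest weight vector of weight $-m$ for the $i$-th copy of $\bfU(\mathfrak{sl}(2))$. Then $Yu$ has weight at most $-m-1$ and is killed by $E_i^{m+1}$, so $Yu=0$. The vectors $E_i^ku$ span the module, hence $Y=0$. The other relation is symmetric.
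\end{proof}

Let $L=\bigoplus_\mu L_\mu$ be the irreducible $\bfU(\tQ)$-module with highest weight $\tL$ and highest weight vector $\ket0$, where $L_\mu$ has weight $\tL-\mu$. Let $\bff$ be Lusztig's algebra of $\tQ^\sharp$, with generators $\theta_z$ subject to the Serre relations \cite{Lu}. For a word $w$ put $\theta_w=\theta_{z_n}\cdots\theta_{z_1}$. These monomials span the part $\bfM=\bigoplus_\mu\bfM_\mu$ of $\bff$ of degree one in $\theta_\infty$. The next lemma is the usual framed realization of $L$, cf.\ \cite{Li14,W1}.

\begin{lemma}\label{lem:framed}
There is a surjective linear map $\pr\colon\bfM\to L$ sending $\theta_w$ to $F_{z_n}\cdots F_{z_2}\ket0$ if $w$ is rooted, and to $0$ otherwise. Its kernel is spanned by the $\theta_w$ with $w$ not rooted, and also by a subset of the canonical basis. The remaining canonical basis elements map bijectively onto the canonical basis of $L$. For every word $w$ and every $z\in\tI$,
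\begin{equation}\label{eq:Ez}
E_z\pr\theta_w=\sum_{k\,:\,z_k=z}\Big[-\sum_{l<k}\ta_{z_lz}\Big]\pr\theta_{w\setminus k}\ .
\end{equation}
\end{lemma}

\begin{proof}
Modulo $\sum_{z\in\tI}\bff\theta_z$, the Serre relation of degree one in $\theta_\infty$ reads $\theta_z^{\tL_z+1}\theta_\infty=0$. These are the defining relations of $L$, which gives the first assertion and the first description of the kernel. By \cite[14.3.2]{Lu}, each $\bff\theta_z$ is spanned by canonical basis elements. Those in $\bfM\cap\bff\theta_\infty$ are the products $b\theta_\infty$, with $b$ in the canonical basis for $\tQ$. This gives the next two assertions.

Formula \eqref{eq:Ez} is standard for rooted $w$. If $w$ is not rooted, then $w\setminus k$ can be rooted only for $k=1$, and the coefficient is then $[0]=0$.
\end{proof}

We denote the canonical basis of $L$ by $B=\bigsqcup_\mu B_\mu$, and identify its elements with their lifts to the canonical basis of $\bfM$. Note that $L_\mu=0$ unless $\mu$ is connected.

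\section{Fock space representation of the quantum group of a graph}\label{s:fock}

We now let $\bfU(Q)$ act on $L$, and describe the resulting module by generators and relations.

\subsection{The folding procedure}

For $z=(i,g)$ put $K_{<z}=\prod_{t<g}K_{(i,t)}$ and $K_{>z}=\prod_{t>g}K_{(i,t)}$. Define
\begin{equation}\label{eq:fold}
E_i=\sum_{z\in\{i\}\times\Gamma}K_{<z}^{-1}E_z\ ,\qquad F_i=\sum_{z\in\{i\}\times\Gamma}F_zK_{>z}\ ,\qquad K_i=\prod_{z\in\{i\}\times\Gamma}K_z\ .
\end{equation}
These operators are well defined on $L$, because on each $L_\mu$ we have $E_z=F_z=0$ and $K_z=1$ for almost all $z$.

\begin{theorem}\label{thm:action}
The operators \eqref{eq:fold} make $L$ an integrable $\bfU(Q)$-module, in which $\ket0$ is a highest weight vector of weight $\Lambda$. We call it the \emph{Fock space} and denote it by $\calF$.
\end{theorem}

\begin{proof}
The relations involving $K_i$ are clear, and so are the commutation relations for $a_{ij}=0$. Let $y=(i,g)$ and $z=(j,g')$. By \eqref{eq:cartan},
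\[
\sum_{t<g}\ta_{(i,t),z}=-\sum_{h\colon j\to i,\ g'\gamma_h<g}\epsilon_h=-\sum_{h\colon i\to j,\ g\gamma_h>g'}\epsilon_h=\sum_{t>g'}\ta_{(j,t),y}\ .
\]
It follows that $[K_{<y}^{-1}E_y,F_zK_{>z}]=K_{<y}^{-1}[E_y,F_z]K_{>z}$. Summing over $y$ and $z$ and using \eqref{eq:telescope}, we get the relation for $[E_i,F_j]$.

If $i$ has no loop, the vertices $(i,g)$ are pairwise nonadjacent. Then \eqref{eq:fold} is the iterated coproduct action on a module over commuting copies of $\bfU(\mathfrak{sl}(2))$. Each vector is invariant under almost all of them and generates a finite-dimensional submodule. Hence $E_i$ and $F_i$ are locally nilpotent, and Lemma~\ref{lem:serre} applies.
\end{proof}

For a cycle covered by copies of the line, \eqref{eq:fold} gives the Fock spaces of \cite{H,JMMO}. For trivial labels it gives tensor products of irreducible modules.

\subsection{The vector attached to a word}

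A \emph{lift} of a word $w$ is a sequence $f\in\Gamma^n$ with $f_k=1$ at the letter $\infty$. Put $d_k=g_kf_k^{-1}$. Let $w^f$ be the word with letters $(i_k,f_k)$, arranged in increasing lexicographic order of the pairs $(d_k,k)$. Let $e(w,f)$ be the sum of $\epsilon_h$ over the ascending links $(k,h,l)$ of $w$ such that $f_k\gamma_h>f_l$. We define
\begin{equation}\label{eq:ket}
\ket w=\sum_f\up^{e(w,f)}\pr\theta_{w^f}\ \in\calF\ .
\end{equation}
The sum is finite, since only connected weights contribute.

If $f_k\gamma_h=f_l$, then $g_k\gamma_h=d_kf_l$ and $g_l=d_lf_l$. This gives the basic property of $w^f$:
\begin{equation}\label{eq:key}
\text{if $f_k\gamma_h=f_l$, then $k$ precedes $l$ in $w^f$ if and only if $(k,h,l)$ is ascending in $w$.}
\end{equation}

\begin{lemma}\label{lem:D}
\hfill
\begin{itemize}
\item[(i)] The vector $\ket w$ depends only on the equivalence class of $w$, and is zero if $w$ is unstable.
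\item[(ii)] There is a linear map $D\colon\bfM\to\calF$ with $D(\theta_w)=\ket w$.
\item[(iii)] For $x\in\bfM_\mu$ we have $D(x)-\pr x\in\bigoplus_{\mu'<\mu}L_{\mu'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Generators of $\bff$ at distinct nonadjacent vertices commute. So by \eqref{eq:key} the monomial $\theta_{w^f}$ is determined by $f$ and the ascending links, and the same holds for $e(w,f)$. Suppose that $w$ is unstable, with set of letters $A$. By \eqref{eq:key}, the first letter of $A$ in $w^f$ commutes with all the letters before it. Hence $\pr\theta_{w^f}=0$.

(ii) Let $t_1<\dots<t_m$ be the values of the $d_k$, and let $w_s$ be the subsequence of $w$ on which $d_k=t_s$. Then $w^f$ is the concatenation of the translates $t_s^{-1}w_s$. Links with $d_k=d_l$ do not contribute to $e(w,f)$. The contribution of the other links with $g_k\gamma_h\neq g_l$ depends only on the $t_s$ and the weights of the $w_s$. By \eqref{eq:cartan}, the remaining links contribute
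\[
-\sum_{k<l,\ d_k<d_l}\ta_{z_kz_l}\ .
\]
This is the exponent of $\up$ in front of $\theta_{w_1}\otimes\dots\otimes\theta_{w_m}$ in the bar conjugate of Lusztig's iterated coproduct of $\theta_w$ \cite[1.2]{Lu}. So \eqref{eq:ket} is a sum of weight components of this coproduct, followed by scalars, translations, multiplication and $\pr$. All these maps are well defined on $\bff$.

(iii) The letter $\infty$ has $d_k=1$. So $w^f$ is rooted only if $f_k\leq g_k$ for all $k$. The lift $f=(g_k)$ contributes $\pr\theta_w$, and the others have smaller weight.
\end{proof}

\begin{proposition}\label{prop:formulas}
Let $w$ be a word. Let $m_k$ be the sum of $\epsilon_h$ over the ascending links $(l,h,k)$ ending at $k$. Then
\[
F_i\ket w=\ket{w\,(i,g)}\ ,\qquad E_i\ket w=\sum_{k\,:\,i_k=i}[m_k]\,\ket{w\setminus k}\ .
\]
Here $g$ is any element such that all links ending at the last letter of $w\,(i,g)$ are ascending. This holds for all large $g$.
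\end{proposition}

\begin{proof}
A lift of $w\,(i,g)$ is a pair $(f,t)$. By \eqref{eq:key}, its monomial is $\theta_{(i,t)}\theta_{w^f}$. Its exponent exceeds $e(w,f)$ by the sum of $\epsilon_h$ over the pairs $(k,h)$ with $h\colon i_k\to i$ and $f_k\gamma_h>t$. By \eqref{eq:cartan}, this is the exponent with which $K_{>(i,t)}$ acts on $\pr\theta_{w^f}$. This proves the first formula.

For the second, apply \eqref{eq:Ez} to each term of \eqref{eq:ket}. Fix $k$ with $i_k=i$ and a lift $f'$ of $w\setminus k$, and collect the terms in which $f$ extends $f'$ and the letter $k$ is deleted. For $s\in\Gamma$, let $\alpha(s)$, resp.\ $\beta(s)$, be the sum of $\epsilon_h$ over the ascending, resp.\ non-ascending, links $(l,h,k)$ with $f'_l\gamma_h=s$. If $f_k=t$, then
\[
e(w,f)=e(w\setminus k,f')+\sum_{s>t}\alpha(s)+\sum_{s<t}\beta(s)\ .
\]
By \eqref{eq:key}, the coefficient in \eqref{eq:Ez} is $[\alpha(t)]$. The factor $K_{<(i,t)}^{-1}$ contributes the exponent $-\sum_{s<t}(\alpha(s)+\beta(s))$. The terms $\beta(s)$ cancel. By \eqref{eq:telescope}, the sum over $t$ is $[m_k]$ times the term of $\ket{w\setminus k}$ indexed by $f'$.
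\end{proof}

\subsection{Presentation and bar involution}

Let $\bfN\subset\bfM$ be spanned by the differences $\theta_w-\theta_{w'}$ of equivalent words and by the $\theta_w$ with $w$ unstable.

\begin{theorem}\label{thm:presentation}
The map $D$ induces an isomorphism $\bfM/\bfN\simeq\calF$. There is a unique involution of $\calF$, semilinear for $\up\mapsto\up^{-1}$, which fixes every $\ket w$. It commutes with $E_i$ and $F_i$, and exchanges $K_i$ with $K_i^{-1}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:D}, $D$ kills $\bfN$, and the vectors $D(b)$ with $b\in B$ form a basis of $\calF$. It remains to show that $B$ spans $\bfM/\bfN$. By Lemma~\ref{lem:lower}, this quotient is spanned by the $\bfM_\mu$ with $\mu$ connected. By Lemma~\ref{lem:framed}, $\bfM_\mu$ is spanned by $B_\mu$ and by words which are not rooted. By Lemma~\ref{lem:lower} again, each such word is congruent to zero or to a word of smaller connected weight. We conclude by induction on the finite set of connected weights over each $\nu$.

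The bar involution of $\bff$ fixes each $\theta_w$. So it preserves $\bfN$ and descends to $\calF$. The last assertion follows from Proposition~\ref{prop:formulas}.
\end{proof}

\begin{example}
Let $Q$ be the cycle with two vertices, covered by the line $\Z$, and let $\tL=\Lambda_0$. Then $B$ is the set of partitions. We find $\ket{(\infty,0,1)}=(2)+\up\,(1^2)$ and $\ket{(\infty,0,-1)}=(1^2)$. Hence the involution sends $(2)$ to $(2)+(\up-\up^{-1})(1^2)$, as in \cite{LT}.
\end{example}

\section{The canonical basis of the Fock space}\label{s:canonical}

This section is devoted to the proof of the following result.

\begin{theorem}\label{thm:canonical}
For each $c\in B$ there is a unique bar-invariant vector $G(c)=\sum_b d_{bc}(\up)\,b$ in $c+\sum_{b\in B}\up\Z[\up]\,b$. These vectors form a basis of $\calF$, and:
\begin{itemize}
\item[(i)] $d_{cc}=1$, and for $b\neq c$ the polynomial $d_{bc}$ lies in $\up\N[\up]$ and vanishes unless $\wt b<\wt c$;
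\item[(ii)] $F_i\,G(c)\in\sum_b\N[\up,\up^{-1}]\,G(b)$;
\item[(iii)] if $Q$ has no loops, the canonical basis of the irreducible submodule $\bfU(Q)\ket0$ consists of vectors $G(c)$.
\end{itemize}
\end{theorem}

\subsection{Induction and restriction}

We use $\ell$-adic complexes on quotient stacks over $\overline{\mathbb F}_q$, and omit Tate twists. Choose an orientation $\Omega$ of $Q^\sharp$ in which every loop has label $<1$. Fix $\nu\in\N[I]$ and vector spaces $V_i$ of dimension $\nu_i$, with $\dim V_\infty=1$. Put
\[
\sE=\bigoplus_{(h\colon i\to j)\in\Omega}\Hom(V_i,V_j)\ ,\qquad \sG=\prod_{i\in I}\mathrm{GL}(V_i)\ ,\qquad \calX_\nu=[\sE/\sG]\ .
\]

For $\mu$ over $\nu$, choose gradings $V_i=\bigoplus_gV_{(i,g)}$ of dimension $\mu$, with $V_\infty$ in degree $1$. Let $\sP\subset\sG$ be the stabilizer of the subspaces $\bigoplus_{t\leq g}V_{(i,t)}$, and $\sG^0$ the stabilizer of the grading. Let $\sE^{\leq}\subset\sE$ consist of the maps which send $V_{(i,g)}$ along $h$ into $\bigoplus_{t\leq g\gamma_h}V_{(j,t)}$. Let $\sE^0$ consist of those which send it into $V_{(j,g\gamma_h)}$. Then $\calX_\mu=[\sE^0/\sG^0]$ is the stack of framed representations of $\tQ$, and we have maps
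\[
\calX_\mu\xleftarrow{\ p\ }\calY_\mu=[\sE^\leq/\sP]\xrightarrow{\ j\ }\calX_\nu\ .
\]
The map $j$ is projective. The map $p$ is smooth, and its fibers are quotients of affine spaces by unipotent groups. The functor $\Ind_\mu=j_*p^*[\dim p]$ commutes with the Verdier duality $\DD$. Its left adjoint is $\Res_\mu=p_!j^*[\dim p]$, and its right adjoint is $\DD\Res_\mu\DD$.

Let $w$ be a word of weight $\mu$, and choose a basis of vectors $e_k\in V_{z_k}$. Let $\sE_w\subset\sE$ be spanned by the matrix units $e_k\mapsto e_l$ along $h\in\Omega$ for which $(k,h,l)$ is a non-ascending link. Let $\sB_w\subset\sG$ be the Borel subgroup whose roots are given in the same way by the formal steps. Lusztig's complex $\calL_w$ is the direct image of the constant sheaf, shifted by the dimension, under
\[
[(\sE_w\cap\sE^0)/(\sB_w\cap\sG^0)]\longrightarrow\calX_\mu\ .
\]
Let $\calQ_\mu$ be the additive category generated by the shifts of the summands of the $\calL_w$. By \cite[Chapters~12--14]{Lu}, its split Grothendieck group, with $\up$ acting as $[1]$, is a lattice in $\bfM_\mu$. The class of $\calL_w$ is $\theta_w$. The simple perverse sheaves in $\calQ_\mu$ are self-dual, and we identify them with the canonical basis of $\bfM_\mu$.

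Put $\calI_w=\Ind_\mu\calL_w$. By base change, it is the direct image of the shifted constant sheaf under the proper map $[\sE_w/\sB_w]\to\calX_\nu$. So it is semisimple, self-dual, and depends only on the equivalence class of $w$. Let $\calQ_\nu$ be the additive category generated by the shifts of the summands of the $\calI_w$.

\begin{lemma}\label{lem:mackey}
For any word $w$ and any $\mu$ over $\nu$, we have $\Res_\mu\calI_w\simeq\bigoplus_{f\,:\,\wt w^f=\mu}\calL_{w^f}[e(w,f)]$.
\end{lemma}

\begin{proof}
We follow the method of \cite[9.2]{Lu}. By base change, $\Res_\mu\calI_w$ is the proper direct image on $\calX_\mu$ of the constant sheaf on $\calY_\mu\times_{\calX_\nu}[\sE_w/\sB_w]$, shifted by $\dim[\sE_w/\sB_w]+\dim p$. This fiber product is stratified by the double cosets $\sP\backslash\sG/\sB_w$, which correspond to the lifts $f$ with $\wt w^f=\mu$.

Fix $f$, and define $\sE^\leq,\sE^0,\sP,\sG^0$ by the grading in which $e_k$ has degree $f_k$. The stratum is the source of the map
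\[
[(\sE_w\cap\sE^\leq)/(\sB_w\cap\sP)]\longrightarrow[(\sE_w\cap\sE^0)/(\sB_w\cap\sG^0)]\ .
\]
By \eqref{eq:key}, the target is the stack defining $\calL_{w^f}$. The fibers are quotients of affine spaces by unipotent groups.

To compute the shift, count the matrix units of $\sE$ with sign $+$ and those of $\operatorname{Lie}\sG$ with sign $-$. Let $n_<,n_=,n_>$ be the signed numbers of units $e_k\mapsto e_l$ in $\sE_w$ or $\operatorname{Lie}\sB_w$ for which $f_l$ is less than, equal to, or greater than $f_k\gamma_h$. Let $n'_<$ be the signed number of the other units with $f_l<f_k\gamma_h$. Then $\dim[\sE_w/\sB_w]=n_<+n_=+n_>$ and $\dim p=n_<+n'_<$. The map above has fibers of dimension $n_<$ and target of dimension $n_=$. So the stratum contributes $\calL_{w^f}[n_>+n'_<]$.

Now $n'_<$ counts the ascending links with $f_k\gamma_h>f_l$ for which $h$ is formal or lies in $\Omega$. After reversing links, $n_>$ counts those for which $h$ is formal or $\bar h$ lies in $\Omega$. Hence $n_>+n'_<=e(w,f)$. With Tate twists restored, all contributions are pure of the same weight. So the filtration by strata splits over $\overline{\mathbb F}_q$ (\cite[5.1.15]{BBD}, cf.\ \cite[8.1.6]{Lu}).
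\end{proof}

In particular $\Res_\mu$ maps $\calQ_\nu$ to $\calQ_\mu$. For $A\in\calQ_\nu$ put
\[
\rho(A)=\sum_\mu\pr[\Res_\mu A]\ \in\ \sum_{b\in B}\N[\up,\up^{-1}]\,b\ .
\]
Lemma~\ref{lem:mackey} gives $\rho(\calI_w)=\ket w$. By linearity, $\rho(\Ind_\mu b)=D(b)$ for $b\in B_\mu$.

We say that a simple perverse sheaf \emph{occurs} in a complex if one of its shifts is a direct summand. We call it \emph{unstable} if it occurs in $\calI_w$ for an unstable word $w$. By positivity, $\rho$ vanishes on unstable sheaves.

\subsection{Proof of Theorem~\ref{thm:canonical}}

\emph{Step 1: the sheaves $\calG_b$.} Let $b\in B_\mu$. By Lemma~\ref{lem:D}(iii), $\rho(\Ind_\mu b)$ is equal to $b$ plus terms of smaller weight. By positivity, exactly one indecomposable summand $A[n]$ of $\Ind_\mu b$ has a nonzero $L_\mu$-component under $\rho$. By the relative hard Lefschetz theorem \cite[5.4.10]{BBD}, $A[-n]$ is also a summand. Hence $n=0$. Writing $\calG_b=A$, we obtain
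\begin{equation}\label{eq:Gb}
\Ind_\mu b=\calG_b\oplus C\ ,\qquad \rho(\calG_b)\in b+\bigoplus_{\mu'<\mu}L_{\mu'}\ ,\qquad \rho(C)\in\bigoplus_{\mu'<\mu}L_{\mu'}\ .
\end{equation}
The sheaves $\calG_b$ are therefore distinct, and none is unstable. Put $G(b)=\rho(\calG_b)$. These vectors form a basis of $\calF$.

\emph{Step 2: the degree bound.} Let $A\in\calQ_\nu$ be simple and perverse, and let $\pi\colon\Res_\mu A\to b[n]$ be a morphism with a section $s$. By adjunction, $\pi$ is the composite of $\Res_\mu(\phi_1,\phi_2)$ with the counit, for some $(\phi_1,\phi_2)\colon A\to\calG_b[n]\oplus C[n]$.

If $\phi_1=0$, then the identity $\pi s$ of $b[n]$ factors through $\Res_\mu C[n]$. This contradicts \eqref{eq:Gb}. So $\Hom(A,\calG_b[n])\neq0$, which forces $n>0$ unless $A\simeq\calG_b$. Together with \eqref{eq:Gb}, this proves (i).

\emph{Step 3: every simple perverse sheaf $A\in\calQ_\nu$ is unstable or is some $\calG_b$.} Suppose that $A$ is not unstable. By Lemma~\ref{lem:lower}, it occurs in some $\calI_w$ with $w$ of connected weight $\mu$. Choose such a $\mu$ minimal.

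We claim that if $A$ occurs in $\Ind_\mu c$, with $c\in\calQ_\mu$ simple and perverse, then $c\in B_\mu$. Otherwise, by Lemma~\ref{lem:framed}, $c$ occurs in $\calL_{w'}$ for a word $w'$ which is not rooted. Then $A$ occurs in $\calI_{w'}$, and Lemma~\ref{lem:lower} contradicts the minimality of $\mu$.

In particular there is a split monomorphism $A\to\Ind_\mu b[n]$ with $b\in B_\mu$. It factors through the unit $A\to\Ind_\mu\Res_\mu A$, so the unit is a split monomorphism too. Hence $A$ occurs in $\Ind_\mu c$ for some $c$ occurring in $\Res_\mu A$. By the claim $c\in B_\mu$, so $\rho(A)$ has a nonzero $L_\mu$-component. By \eqref{eq:Gb}, $A\simeq\calG_b$.

\emph{Step 4: bar invariance.} By Step 3 and \eqref{eq:Gb}, the sheaves occurring in $C$ are unstable or are of the form $\calG_c$ with $\wt c<\mu$. Thus
\[
D(b)=G(b)+\sum_{\wt c<\mu}m_{cb}(\up)\,G(c)\ ,
\]
where the multiplicities $m_{cb}$ are bar-invariant by the hard Lefschetz theorem. Since $b$ is bar-invariant in $\bff$, the vector $D(b)$ is bar-invariant in $\calF$. By induction on $\mu$, so is $G(b)$. For uniqueness, note that $\sum_b\up\Z[\up]\,b=\sum_b\up\Z[\up]\,G(b)$ contains no nonzero bar-invariant vector.

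The duality $\DD$ fixes $\Ind_\mu b$ and permutes the unstable sheaves. So the same induction shows that
\begin{equation}\label{eq:selfdual}
\DD\calG_b\simeq\calG_b\ .
\end{equation}

\emph{Step 5: assertions (ii) and (iii).} Let $\star$ be Lusztig's induction product for $Q^\sharp$, and let $\mathbf 1_i$ be the sheaf of the one-dimensional representation at $i$ with zero maps. For large $g$ we have $\mathbf 1_i\star\calI_w=\calI_{w(i,g)}$, and $w\,(i,g)$ is unstable if $w$ is. So the identity
\[
\rho(\mathbf 1_i\star A)=F_i\,\rho(A)
\]
holds for $A=\calI_w$, by Proposition~\ref{prop:formulas}, and for unstable $A$, where both sides vanish. By Step 4, these classes span the Grothendieck group of $\calQ_\nu$ over $\Q(\up)$. The identity therefore holds for $A=\calG_c$, and (ii) follows from Step 3.

Suppose that $Q$ has no loops. Then $\bfU(Q)\ket0$ is an integrable highest weight module, hence irreducible \cite[6.2.3]{Lu}. Let $\beta$ be a canonical basis element for $Q$. The simple perverse sheaf $\beta\star\mathbf 1_\infty$ occurs in a product $\mathbf 1_{i_m}\star\dots\star\mathbf 1_{i_1}\star\mathbf 1_\infty$, so it lies in $\calQ_\nu$. Its image under $\rho$ is $\beta^-\ket0$. By Step 3, this vector is zero or is some $G(c)$. \qed

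\section{Categorification of the Fock space}\label{s:categorification}

We show here that the $d_{bc}(\up)$ are decomposition numbers. Modules are graded right modules, and $\Hom$ and $\Ext$ are summed over all grading shifts.

\subsection{The algebras}

Let $\sW_\nu$ be the $\Ext$-algebra of $\bigoplus_w\calI_w$, where $w$ runs over the finitely many equivalence classes of words over $\nu$. Let $\sT_\nu$ be its quotient by the ideal generated by the idempotents $e_w$ of the unstable words. For $\Gamma=\R$, \cite[Theorem~B]{W2} identifies these with the reduced weighted KLR algebra of $Q^\sharp$ and its steadied quotient. (For fixed $\nu$ only finitely many linear inequalities between labels matter, so the labels may be taken integral.) We shall not use this identification.

Let $\sR_\mu$ be the $\Ext$-algebra of $\bigoplus_{\wt w=\mu}\calL_w$. Let $\oR_\mu$ be its quotient by the idempotents of the words which are not rooted. By \cite{VV11}, $\sR_\mu$ is the KLR algebra of $\tQ^\sharp$ modulo the central dot on the strand $\infty$. By \cite[Theorem~4.18]{W1}, $\oR_\mu$ is the cyclotomic KLR algebra of $\tQ$ with highest weight $\tL$, and so it is finite-dimensional. By Lemma~\ref{lem:framed}, its simple modules are, up to shift, the multiplicity spaces $S(b)$ of the sheaves $b\in B_\mu$. Let $\overline P(b)$ be the projective cover of $S(b)$ over $\oR_\mu$.

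We view modules over $\sW_\nu$ and $\sR_\mu$ as contravariant graded functors on $\calQ_\nu$ and $\calQ_\mu$. Composition with the functors of Section~\ref{s:canonical} gives exact functors
\[
\ind_\mu M=M\circ\Res_\mu\ ,\qquad \res_\mu N=N\circ\Ind_\mu\ ,\qquad \coind_\mu M=M\circ\DD\Res_\mu\DD\ .
\]
Each is left adjoint to the next, and the first two preserve finitely generated projective modules. Hence
\begin{equation}\label{eq:adj}
\Ext^k(\ind_\mu M,N)=\Ext^k(M,\res_\mu N)\ ,\qquad \Ext^k(N,\coind_\mu M)=\Ext^k(\res_\mu N,M)\ .
\end{equation}
For $b\in B_\mu$ put
\[
\Delta(b)=\ind_\mu\overline P(b)\ ,\qquad \oDelta(b)=\ind_\mu S(b)\ ,\qquad \onabla(b)=\coind_\mu S(b)\ .
\]
By Step 3 above, the indecomposable projective $\sT_\nu$-modules are, up to shift, the largest $\sT_\nu$-quotients $P(c)$ of the functors $\Ext^*(-,\calG_c)$. Let $\mathsf L(c)$ be the head of $P(c)$. So the simple $\sT_\nu$-modules are indexed by the elements of $B$ over $\nu$.

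\begin{theorem}\label{thm:categorification}
The algebra $\sT_\nu$ is finite-dimensional, and $\Delta(b)$, $\oDelta(b)$ are $\sT_\nu$-modules. Moreover:
\begin{itemize}
\item[(i)] the module $\ind_\mu\oR_\mu$ has endomorphism algebra $\oR_\mu$, and its composition factors $\mathsf L(c)$ satisfy $\wt c\geq\mu$;
\item[(ii)] $P(c)$ has a filtration by shifts of the modules $\Delta(b)$, with $\Delta(c)$ on top;
\item[(iii)] the graded multiplicities are $(P(c):\Delta(b))=[\oDelta(b):\mathsf L(c)]=d_{bc}(\up)$.
\end{itemize}
Thus $\sT_\nu$ is standardly stratified with strata $\oR_\mu$. After extending scalars to $\Q(\up)$, the assignment $[\Delta(b)]\mapsto b$ identifies $\bigoplus_\nu K_0(\sT_\nu\text{-}\mathrm{proj})$ with $\calF$, and sends $[P(c)]$ to $G(c)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:categorification}}

\begin{lemma}\label{lem:KK}
Let $M$ and $S$ be finite-dimensional $\oR_\mu$-modules, with $M$ projective over $\oR_\mu$. Then $\Ext^k_{\sR_\mu}(M,S)=0$ for $k>0$.
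\end{lemma}

\begin{proof}
We may take $M=e_w\oR_\mu$ with $w$ rooted, and argue by induction on the length of $w$. The case $w=(\infty)$ is trivial. Otherwise write $w=w'z$. Put $M'=e_{w'}\oR_{\mu-z}$, and let $P_z$ be the polynomial ring on one strand $z$. Let $M'\circ P_z$ and $P_z\circ M'$ be the two induction products, with $z$ placed last and first respectively.

Since $M'$ is supported on rooted words, every word in the support of either product is rooted or begins with $z$. By the Mackey formula \cite[Proposition~2.18]{KL}, the part supported on words beginning with $z$ is in both cases $P_z\boxtimes M'$, up to shift. By adjunction we get a homogeneous map
\[
\phi\colon P_z\circ M'\longrightarrow M'\circ P_z
\]
which is bijective on all words that are not rooted.

The kernel of $\phi$ is thus a finitely generated $\oR_\mu$-module, hence finite-dimensional. The sum of all dots is central of positive degree. It acts injectively on $P_z\boxtimes M'$, and therefore on $P_z\circ M'$. So the kernel is zero. The cokernel is the largest $\oR_\mu$-quotient of $M'\circ P_z$, which is $M$.

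By Frobenius reciprocity, $\Ext^k(P_z\circ M',S)=0$ for all $k$. Likewise $\Ext^k(M'\circ P_z,S)=\Ext^k(M',S')$, where the $\oR_{\mu-z}$-module $S'$ is the part of $S$ supported on words ending with $z$. This vanishes for $k>0$ by induction, and the long exact sequence concludes the proof.
\end{proof}

\emph{Step 1: induced modules.} By Lemma~\ref{lem:mackey} and its dual, both $\oDelta(b)e_w$ and $\onabla(b)e_w$ have dimension equal to the coefficient of $b$ in $\ket w$ at $\up=1$. Let $M$ be a finite-dimensional $\oR_\mu$-module. By Lemma~\ref{lem:D} and exactness, $\ind_\mu M$ and $\coind_\mu M$ are finite-dimensional $\sT_\nu$-modules. They are killed by $\res_{\mu'}$ unless $\mu'\geq\mu$, and their images under $\res_\mu$ have the dimension of $M$.

For simple $M$, the adjunction maps $M\to\res_\mu\ind_\mu M$ and $\res_\mu\coind_\mu M\to M$ are nonzero, hence bijective. By exactness they are bijective for all $M$. This proves (i). Using both identities in \eqref{eq:adj}, we see that $\Ext^*_{\sW_\nu}(\Delta(b),\onabla(c))$ vanishes unless $\wt b=\wt c$. In that case Lemma~\ref{lem:KK} applies, and we get
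\begin{equation}\label{eq:orth}
\dim\Ext^k_{\sW_\nu}(\Delta(b),\onabla(c))=\delta_{bc}\,\delta_{k0}\ .
\end{equation}

\emph{Step 2: lowest weights.} Let $N$ be a nonzero finitely generated $\sT_\nu$-module. By Lemma~\ref{lem:lower}, $\res_\mu N\neq0$ for some connected $\mu$. Call $\mu$ \emph{lowest} for $N$ if it is minimal with this property. By the same lemma, $\res_\mu N$ is then killed by the words which are not rooted. So it is a finitely generated $\oR_\mu$-module, and has a simple quotient. In particular $\Hom(N,\onabla(c))\neq0$ for some $c$.

\emph{Step 3: the filtration.} We adapt the usual criterion for stratified algebras \cite{ADL}. All $\Ext$ groups are taken over $\sW_\nu$ or $\sR_\mu$. We claim that a finitely generated $\sT_\nu$-module $N$ with $\Ext^1(N,\onabla(c))=0$ for all $c$ has a $\Delta$-filtration. We use induction on the number of connected weights which are greater than or equal to a lowest weight of $N$.

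Let $\mu$ be lowest for $N$. By \eqref{eq:adj}, $\res_\mu N$ is projective over $\oR_\mu$. So $\Delta=\ind_\mu\res_\mu N$ is a sum of shifts of modules $\Delta(b)$ with $b\in B_\mu$. Let $N_0$, $N_1$, $N_2$ be the kernel, image and cokernel of the adjunction map $\Delta\to N$. By Step 1, $\res_\mu N_0=\res_\mu N_2=0$.

We have $\Ext^1(N_2,\onabla(c))=0$ for all $c$. If $\wt c=\mu$, this follows from \eqref{eq:adj}. Otherwise it follows from $\Hom(N_1,\onabla(c))\subset\Hom(\Delta,\onabla(c))=0$ and the hypothesis on $N$. By induction $N_2$ has a $\Delta$-filtration, so $\Ext^2(N_2,\onabla(c))=0$ by \eqref{eq:orth}. Hence $\Ext^1(N_1,\onabla(c))=0$, and the map
\[
\Hom(\Delta,\onabla(c))\longrightarrow\Hom(N_0,\onabla(c))
\]
is surjective. Its source is zero if $\wt c\neq\mu$, and its target is zero if $\wt c=\mu$. By Step 2, $N_0=0$. This proves the claim.

An extension of two $\sT_\nu$-modules is a $\sT_\nu$-module, because $\sT_\nu$ is a quotient by idempotents. So the claim applies to $P(c)$, and $\sT_\nu$ is finite-dimensional.

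\emph{Step 4: multiplicities.} The graded multiplicity $[\oDelta(b):\mathsf L(c)]$ is the graded dimension of $\oDelta(b)(\calG_c)=S(b)(\Res_\mu\calG_c)$, which is $d_{bc}(\up)$. By \eqref{eq:selfdual}, the space $\Hom(P(c),\onabla(b))=\onabla(b)(\calG_c)$ has graded dimension $d_{bc}(\up^{-1})$. By \eqref{eq:orth}, this gives $(P(c):\Delta(b))=d_{bc}(\up)$. Finally, a nonzero quotient $\Delta(b)$ of $P(c)$ has $\mathsf L(c)$ as its head and maps onto a shift of $\mathsf L(b)$, by \eqref{eq:adj} and \eqref{eq:Gb}. So the top term of the filtration is $\Delta(c)$. \qed

\section{Fock space representation of a continuum quantum group}\label{s:continuum}

In this last section we pass to the limit over subdivisions. Let $\K$ be $\Q$ or $\R$. An \emph{interval} is a set $[a,b[$ with $a<b$ in $\K$.

\subsection{Continuum quivers}

A \emph{germ} in an interval $J$ is a $\{0,1\}$-valued function on its subintervals which is additive under concatenation and takes the value $1$ on $J$. For example, a point $x\in J$ gives the germ $x^+$, equal to $1$ on the intervals containing $x$. There is also a germ at the right end of $J$. In any finite subdivision of $J$, a germ selects one piece.

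\begin{definition}
A \emph{continuum quiver} $X$ consists of a graph $Q$, an interval $X_i$ for each vertex $i$ without loops, and a germ in $X_i$ for each oriented edge ending at such a vertex. A vertex with a loop is regarded as an indivisible interval with a single germ.
\end{definition}

A \emph{subdivision} $S$ is a finite set of interior $\K$-points of the $X_i$. It defines a graph $Q_S$, whose vertices are the pieces. Consecutive pieces of $X_i$ are joined by an edge, and each edge of $Q$ joins the pieces selected by its two germs.

\begin{definition}
The algebra $\bfU(X)$ is generated by $E_J,F_J,K_J^{\pm1}$, where $J$ runs over the pieces of all subdivisions. The relations are those of $\bfU(Q_S)$ for every $S$, together with the \emph{join relations}
\begin{equation}\label{eq:join}
E_J=E_{J_1}E_{J_2}-\up^{-1}E_{J_2}E_{J_1}\ ,\qquad F_J=F_{J_2}F_{J_1}-\up F_{J_1}F_{J_2}\ ,\qquad K_J=K_{J_1}K_{J_2}
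\end{equation}
for $J_1=[a,c[$, $J_2=[c,b[$ and $J=[a,b[$.
\end{definition}

Up to the normalization of the generators, this is the colimit description of continuum quantum groups given in \cite{AS}, and we take it as the definition. The isotropic generators attached there to circles appear here as vertices with a loop. The line and circle quantum groups of \cite{SS} are obtained by gluing intervals end to end.

Fix a labelling of $Q$. It extends to $Q_S$ by giving the new edges the label $1$, and it defines a continuum quiver $\tX$ with underlying graph $\tQ$. A \emph{dominant weight} $\tL$ of $\tX$ is a finite sum of germs. Equivalently, it is an additive $\N$-valued function on intervals which vanishes on almost all $\tX_z$. It restricts to a dominant weight of each $\tQ_S$, so we have spaces $\bfM_S$, $L_S$ and $\calF_S$.

Suppose that $S'$ is obtained from $S$ by cutting a piece $J$ into $J_1$ and $J_2$. By \cite[Theorem~A]{Li}, the formulas \eqref{eq:join} define a homomorphism between the quantum groups of a graph without loops and of its subdivision at one vertex. Applying this at the vertices $(J,g)$ of $\tQ_S^\sharp$, we get a map
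\[
\psi\colon\bfM_S\to\bfM_{S'}\ ,\qquad \theta_{(J,g)}\mapsto\theta_{(J_2,g)}\theta_{(J_1,g)}-\up\,\theta_{(J_1,g)}\theta_{(J_2,g)}\ .
\]
It induces a map $\iota^0\colon L_S\to L_{S'}$ with $\iota^0\pr=\pr\psi$. This map is injective, because $\ket0\in L_{S'}$ generates a highest weight module over $\bfU(\tQ_S)$, of which $L_S$ is the irreducible quotient.

Cuts at different points commute. For two cuts of the same piece, this is the associativity of the $\up$-commutator of three elements whose outer two commute. The limit $L_{\tX}=\varinjlim(L_S,\iota^0)$ is the irreducible highest weight module of $\bfU(\tX)$. It is graded by step functions $\mu$ on $\tX$.

\subsection{The Fock space $\calF_X$}

\begin{theorem}\label{thm:continuum}
The formula $\iota(D(x))=D(\psi(x))$ defines injective maps $\iota\colon\calF_S\to\calF_{S'}$, which form a direct system. The actions of the algebras $\bfU(Q_S)$ glue to an integrable action of $\bfU(X)$ on $\calF_X=\varinjlim\calF_S$. Moreover:
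\begin{itemize}
\item[(i)] $\iota$ maps $(L_S)_\mu$ into $\bigoplus_{\mu'\leq\mu}(L_{S'})_{\mu'}$, with leading term $\iota^0$; hence $\calF_X$ has a filtration indexed by step functions, with $\calF_X^{\leq\mu}/\calF_X^{<\mu}\simeq(L_{\tX})_\mu$;
\item[(ii)] if $Q$ has no loops, $\ket0$ generates the irreducible module of highest weight $\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to consider a single cut. On words, $\psi$ replaces each letter $(J,g)$ by a \emph{block}: the pair $(J_1,g),(J_2,g)$, minus $\up$ times the pair in the opposite order.

\emph{Well-definedness.} A link between letters or blocks coming from different letters of $w$ is ascending if and only if the corresponding link of $w$ is. So $\psi$ respects equivalence and instability term by term, and $\psi(\bfN_S)\subset\bfN_{S'}$. By Theorem~\ref{thm:presentation}, $\iota$ is well defined. The maps $\iota$ form a direct system because the maps $\psi$ do.

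\emph{Triangularity.} By Lemma~\ref{lem:D}(iii), the space $\bigoplus_{\mu'\leq\mu}(L_S)_{\mu'}$ is spanned by the $D(x)$ with $x$ of weight at most $\mu$. Weights for $S$ embed into weights for $S'$, and this embedding preserves and reflects the order. Applying the same lemma to $\psi(x)$ gives (i). Since $\iota^0$ is injective, considering a maximal weight component shows that $\iota$ is injective.

\emph{The relations.} On an integrable $\bfU(Q_{S'})$-module, define $E_J,F_J,K_J$ by \eqref{eq:join}. This triple is conjugate to the triple at $J_2$ under Lusztig's symmetry at $J_1$ \cite[Chapter~37]{Lu}. So it satisfies the relations of $\bfU(\mathfrak{sl}(2))$, and $E_J,F_J$ are locally nilpotent. The other relations of $\bfU(Q_S)$ are immediate, apart from the Serre relations, which follow from Lemma~\ref{lem:serre}. By iteration, $\bfU(Q_S)$ acts integrably on $\calF_{S'}$ for every $S'\supset S$. It remains to show that $\iota$ commutes with this action.

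\emph{Equivariance.} This is clear for the generators $K$. By Proposition~\ref{prop:formulas}, it holds for all the generators $F$, since $F_J$ appends a block. It also holds for $E_{J'}$ with $J'\neq J$, since $\psi$ does not change the numbers $m_k$ of the letters over $J'$.

Consider $E_J$. For a letter $k$ of $w$ over $J$, let $x_k$ and $y_k$ be the contributions of all other letters and blocks to the numbers $m$ of its $J_1$-part and its $J_2$-part. Write $l\prec k$ if the formal link from $l$ to $k$ is ascending. A block $l\prec k$ contributes $-2+1=-1$ to each of $x_k$ and $y_k$. Hence $m_k=x_k+y_k$. By Proposition~\ref{prop:formulas}, deleting the $J_1$-part, resp.\ the $J_2$-part, of the block $k$ gives the coefficient
\[
[x_k]-\up[x_k+1]=-\up^{x_k+1}\ ,\qquad\text{resp.}\qquad [y_k+1]-\up[y_k]=\up^{-y_k}\ .
\]
Now apply $E_{J_1}E_{J_2}-\up^{-1}E_{J_2}E_{J_1}$. Deleting both parts of the block $k$ gives the coefficient
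\[
\up^{-y_k}[x_k]+\up^{x_k}[y_k]=[m_k]\ .
\]
Next suppose that the $J_1$-part is deleted from a block $k$ and the $J_2$-part from a block $l\neq k$. Deleting the latter first lowers $x_k$ by one if $l\prec k$. Deleting the former first lowers $y_l$ by one if $k\prec l$. The total coefficient is
\[
-\up^{x_k+1-y_l}\big(\up^{-\delta_{l\prec k}}-\up^{-1+\delta_{k\prec l}}\big)=0\ .
\]
So $E_J\,\iota\ket w=\iota\,E_J\ket w$, and $\bfU(X)$ acts on $\calF_X$.

Finally, if $Q$ has no loops, then $\bfU(X)\ket0$ is the union of the irreducible modules $\bfU(Q_S)\ket0$. This gives (ii).
\end{proof}

Every dominant weight of $X$ lifts to $\tX$. So every irreducible module in (ii) is realized in a Fock space.

\begin{remark}\label{rem:diverge}
In general $\iota\neq\iota^0$. Let $X$ be an interval and $\Gamma=\Z$. Let $\tL$ be the sum of the germ $x^+$ on the sheet $0$ and the germ $y^+$ on the sheet $1$, where $x<y$. Let $J$ contain $x$ and $y$, and cut it at a point $c$ with $x<c\leq y$. Then $\iota(F_J\ket0)$ contains the term
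\[
(1-\up^2)\,F_{(J_1,0)}F_{(J_2,1)}\ket0\neq0\ .
\]
There is one such term for each $c$. So the folding formula, which here is the coproduct, does not define an operator on $L_{\tX}$ itself.
\end{remark}

\subsection{The circle}

Let $X$ be the circle, glued from $[0,\frac12[$ and $[\frac12,1[$. Let $\tX$ be the line, with $\Gamma=\Z$, and let $\tL=0^+$. Then $L_{\tX}$ is the Fock space of the line in \cite[Section~4]{SS}. Its weights are the pyramids, which are step functions that increase weakly up to $0$ and decrease weakly afterwards, and all weight spaces have dimension one.

\begin{proposition}\label{prop:circle}
In this case $\iota=\iota^0$. Up to the normalization of the generators, $\calF_X$ is the representation of \cite[Theorem~6.1]{SS}.
\end{proposition}

\begin{proof}
Let $J$ be cut at $c$, and expand $D(\psi\theta_w)$ by \eqref{eq:ket}. A lift assigns to each block a pair $(f^1,f^2)$. The four links from one block to another have total multiplicity $-2$. So the lifts with $f^1=f^2$ in every block add up to $\iota^0\ket w$.

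If $f^1\neq f^2$ in some block, its two orders give the same monomial, and their exponents differ only through the link inside the block. For $f^1>f^2$ the two terms cancel, with factor $\up-\up=0$. So in every remaining term we have $f^1\leq f^2$ in all blocks, and $f^1<f^2$ in at least one. The weight $\mu$ of such a term satisfies
\[
\sum_{g\leq g_0}\big(\mu_{(J_1,g)}-\mu_{(J_2,g)}\big)>0
\]
for some $g_0$, while the sum over all $g$ is zero. If $\mu$ is a pyramid, the summands are nonpositive for $c+g\leq0$ and nonnegative afterwards, so all partial sums are nonpositive. Hence the remaining terms vanish and $\iota=\iota^0$.

Thus $\calF_X$ has the basis of pyramids. Let $J$ be a piece of a subdivision containing the discontinuities of a given pyramid. In the formulas of \cite[Theorem~6.1]{SS} for $E_J$ and $F_J$, only the terms in which $J$ is not broken up then survive. These terms are \eqref{eq:fold}. By the join relations, the two actions agree.
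\end{proof}

\end{document}
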